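# Local limit theorems for graph independent random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local limit theorems for sums of bounded random variables that are classically independent along the edges of a graph and free otherwise. For a class of quasi-random graphs of edge density $q<1$, which contains almost every Erdős–Rényi sequence, the law of the normalized sum becomes absolutely continuous and its density converges uniformly to the $q$-Gaussian density. No smoothness is required of the summands. For semicircular summands we also treat Kneser graphs. An entropic central limit theorem follows.

## 1. Introduction

Let $\Gamma$ be a graph with $n$ vertices, and attach to each vertex $v$ a bounded selfadjoint random variable $x_v$ with mean zero and variance one. We assume that these variables are *$\Gamma$-independent*. Roughly speaking, $x_u$ and $x_v$ are classically independent when $u$ and $v$ are adjacent, and free when they are not. Write $\mu_n$ for the law of $S=n^{-1/2}\sum_v x_v$. We ask whether $\mu_n$ acquires a density as the graph grows, and whether that density converges.

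The two extreme graphs give opposite answers. On the complete graph, sums of Bernoulli variables are atomic, and the local limit theorem for densities needs a smoothness assumption [11]. On the edgeless graph, Bercovici and Voiculescu [3] showed that the densities eventually exist and converge uniformly to the semicircular density, however singular the summands are. They called this *superconvergence*. Wang [22] extended it to identically distributed free variables of finite variance.

The intermediate notions of independence were introduced by Młotkowski [14] and developed by Speicher and Wysoczański [18]. If the edges are drawn independently with probability $q$, then $\mu_n$ converges weakly to the $q$-Gaussian law [14], in analogy with a theorem of Speicher [17]. Cébron, Oliveira Santos and Youssef [9] proved weak convergence along every convergent sequence of dense graphs. The norm of $S$ has been studied in [1, 7, 10, 15], and absolutely continuous spectrum for certain right-angled Coxeter groups appears in [5]. To our knowledge, convergence of the densities was not known for any $0<q<1$.

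We show that superconvergence holds for every $q<1$. On almost every Erdős–Rényi sequence, and for arbitrary uniformly bounded summands, $\mu_n$ is eventually absolutely continuous and its density converges uniformly to the $q$-Gaussian density (Theorem 3.5). Thus any fixed positive proportion of randomly placed free pairs removes the classical lattice obstruction. In particular, we obtain the limiting density of states of simple random walk on a random right-angled Coxeter or Artin group, and we find that its spectrum has no gaps in the bulk. For semicircular summands we prove a second theorem (Theorem 3.6). It covers Kneser graphs, and hence the limiting spectral laws of Kikuchi matrices identified in [1].

As in the free case [22], we treat the edges of the spectrum by an a priori bound of Biane's type [4] and the bulk separately. There is no scalar subordination function here. Instead we use an identity for the resolvent at a single vertex, together with the fact that the normalized resolvent splits into two approximate eigenvectors of a creation operator. We first describe these tools.

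## 2. Preliminaries

### 2.1. Graph products and reduced words

Let $\Gamma$ be a simple graph with vertex set $V$, $|V|=n$, adjacency matrix $A$ and clique number $\omega$. The set of neighbours of $v$ is $N(v)$. We call two vertices *free* if they are distinct and not adjacent. A sequence of vertices is *reduced* if any two occurrences of a vertex are separated by a vertex free from it.

Selfadjoint elements $x_v$ of a tracial $W^*$-probability space $(M,\tau)$ are *$\Gamma$-independent* if the following two conditions hold:

- $x_u$ and $x_v$ commute whenever $u$ and $v$ are adjacent;
- $\tau(y_1\cdots y_k)=0$ whenever $y_i\in W^*(x_{v_i})$, $\tau(y_i)=0$ and $v_1,\dots,v_k$ is reduced.

We assume that $\tau(x_v)=0$, $\tau(x_v^2)=1$, and that the $x_v$ generate $M$. Let $m_v$ be the law of $x_v$, and let $L=\max_v\|x_v\|\ge1$. For $U\subset V$, put
$$M_U=W^*(x_u:u\in U),\qquad S_U=n^{-1/2}\sum_{u\in U}x_u .$$
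We work in $L^2(M)$, with $\langle\zeta,\zeta'\rangle=\tau(\zeta^*\zeta')$ and $\Omega=1$. Norms of vectors are $L^2$-norms.

The nonconstant orthonormal polynomials in $x_v$ are the *letters at $v$*; the first of them is $x_v$. A *word* is a product of letters along a reduced sequence. Words are identified under the commutation relations and, together with the empty word $\Omega$, they form an orthonormal basis of $L^2(M)$ [8, 14].

Let $D(g)$ be the set of vertices at which a word $g$ can end. It is a clique. If $v\notin D(g)$ and $l$ is a letter at $v$, then $gl$ is a word and
$$D(gl)=\{v\}\cup(D(g)\cap N(v)).\tag{2.1}$$
Let $Q_v$ be the projection onto the span of the words with $v\in D(g)$, and let $P_v$ be the projection onto $L^2(M_{N(v)})$. Then
$$\sum_vQ_v\le\omega .\tag{2.2}$$

We use two factorizations of $L^2(M)$. First, put $\mathcal H_v=(1-Q_v)L^2(M)$. Identifying $\zeta f(x_v)$ with the function $t\mapsto f(t)\zeta$ gives $L^2(M)=L^2(m_v;\mathcal H_v)$. Right multiplication by $M_{N(v)}$ acts fibrewise.

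Second, given $U\subset V$, every word factors uniquely as $gh$, where $h$ is a word over $U$ and $D(g)\cap U=\emptyset$. Moreover,
$$D(gh)=D(h)\cup\{w\in D(g):h\text{ is a word over }N(w)\}.\tag{2.3}$$
Hence $L^2(M)=\mathcal K_U\otimes L^2(M_U)$, where $\mathcal K_U$ is spanned by these words $g$. Right multiplication by $M_U$ acts on the second factor.

### 2.2. Creation operators and the $q$-Gaussian law

Define $r_vg=gx_v$ if $v\notin D(g)$, and $r_vg=0$ otherwise. By (2.1), we have $r_v^*r_v=1-Q_v$ and $Q_vr_v=r_v$, and for $u\ne v$,
$$r_u^*r_v=A_{uv}r_vr_u^*,\qquad Q_ur_v=A_{uv}r_vQ_u .\tag{2.4}$$
Put $r_U=n^{-1/2}\sum_{u\in U}r_u$ and $r=r_V$. Fix $q_n\in[0,1)$, let $J$ be the all-ones matrix, and set
$$\lambda=\|A-q_nJ\|,\qquad \delta=\frac{\omega(\lambda+L\sqrt n)}{n}.$$
The next estimates are of a known type; compare [1, 10, 15].

**Lemma 2.1.** *For $U\subset V$ and $\zeta\in L^2(M)$,*
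$$\Big\|r_U^*r_U-\frac{|U|}{n}-q_nr_Ur_U^*\Big\|\le\delta,\qquad \|r_U\|^2\le\frac{|U|/n+\delta}{1-q_n},$$
$$\|\zeta S_U-(r_U+r_U^*)\zeta\|\le\delta\|\zeta\| .$$

*Proof.* By (2.4), the operator in the first estimate is
$$\frac1n\sum_{u,v\in U}(A_{uv}-q_n)r_vr_u^*-\frac1n\sum_{u\in U}Q_u .$$
The row $(r_v)_v$ has norm at most $\sqrt\omega$ by (2.2), so this operator has norm at most $\omega(\lambda+1)/n$. The second estimate follows from the first. Finally, right multiplication by $x_u$ equals $r_u+r_u^*$ plus a selfadjoint operator lying between $-LQ_u$ and $LQ_u$. Apply (2.2) again. ∎

For $0\le q<1$, write
$$[j]=\frac{1-q^j}{1-q},\qquad (q;q)_j=\prod_{i=1}^j(1-q^i),\qquad R_q=\frac2{\sqrt{1-q}} .$$
Define monic polynomials by $H_0^\theta=1$ and $xH_j^\theta=H^\theta_{j+1}+\theta[j]H^\theta_{j-1}$. The *$q$-Gaussian law* $\gamma_q$ is the orthogonality measure of the polynomials $H_j^1$. It is supported on $[-R_q,R_q]$, with density [6]
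$$f_q(R_q\cos\vartheta)=\frac{\sqrt{1-q}}{\pi}\sin\vartheta\prod_{j\ge1}(1-q^j)\,|1-q^je^{2i\vartheta}|^2,\qquad0\le\vartheta\le\pi .$$
Thus $f_q$ is continuous on $\mathbb R$ and positive on $(-R_q,R_q)$. Let $\gamma_q^\theta$ be the dilation of $\gamma_q$ by $\sqrt\theta$.

Suppose now that $q_n\to q$, $\delta\to0$ and $|U|/n\to\theta$. Lemma 2.1 and induction give $r_U^*r_U^j\Omega=\theta[j]r_U^{j-1}\Omega+o(1)$. Consequently,
$$r_U^j\Omega=H_j^\theta(S_U)+o(1)\quad\text{in }L^2(M).\tag{2.5}$$
Taking traces, we recover the central limit theorem: the law of $S_U$ tends to $\gamma_q^\theta$. Lemma 2.1 also gives $\|S_U\|\le\sqrt\theta R_q+o(1)$.

We need two power series for the case $\theta=q$. For $c\in\mathbb C$ with $|c|^2=1-q$, put
$$\alpha_c=\sum_{j\ge0}\frac{c^j}{(q;q)_j}H_j^q,\qquad 
\beta_c=c\sum_{j\ge0}\Big(\sum_{i=0}^j\frac1{(q;q)_i}\Big)c^jH_j^q .$$
The recurrence for $H_j^q$ yields
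$$\sum_{j\ge0}\frac{s^jH_j^q(x)}{(q;q)_j}=\prod_{i\ge0}\Big(1-xq^is+\frac{q\,(q^is)^2}{1-q}\Big)^{-1}.$$
For real $x$ with $|x|\le\sqrt qR_q$, the zeros of $1-xs+qs^2/(1-q)$ have modulus $\sqrt{(1-q)/q}>|c|$; there are none if $q=0$. By Cauchy's estimates, both series converge uniformly on a neighbourhood of $[-\sqrt qR_q,\sqrt qR_q]$, and $\alpha_c$ is bounded away from zero there. We set $\varphi_c=\beta_c/\alpha_c$.

If $|U|/n\to q$, then $\|cr_U\|\le\sqrt q+o(1)$. So (2.5) and Euler's identity $\prod_j(1-q^jX)^{-1}=\sum_jX^j/(q;q)_j$ give
$$\begin{aligned}\prod_{j\ge0}(1-cq^jr_U)^{-1}\Omega&=\alpha_c(S_U)+o(1),\\ c(1-cr_U)^{-1}\prod_{j\ge0}(1-cq^jr_U)^{-1}\Omega&=\beta_c(S_U)+o(1).\end{aligned}\tag{2.6}$$

For $E=R_q\cos\vartheta$ with $0<\vartheta<\pi$, put $c_\pm=\sqrt{1-q}\,e^{\pm i\vartheta}$ and
$$\Lambda(E)=\Big|\Im\int\varphi_{c_\pm}\,d\gamma_q^q\Big| .$$
The function $\Lambda$ is continuous. It does not depend on the sign, because $\varphi_{\bar c}=\overline{\varphi_c}$.

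### 2.3. Subordination at a vertex

Let $z=E+i\eta$ with $\eta>0$, and put
$$\psi=(z-S)^{-1},\qquad G(z)=\tau(\psi),\qquad \sigma=-\Im G(z)=\eta\|\psi\|_2^2,\qquad \xi=\frac{\psi}{\|\psi\|_2}.$$
Since $\psi(z-S)=1$, we have $\|\xi(S-E)\|\le\sqrt{\eta/\sigma}$. By Lemma 2.1,
$$\|(r+r^*-E)\xi\|\le\delta+\sqrt{\eta/\sigma}.\tag{2.7}$$

The following lemma is a concrete form of operator-valued subordination [21], for the amalgamated free product decomposition of $M$ at a vertex [8].

**Lemma 2.2.** *Fix $v$, put $U=N(v)$, and view $\xi$ as a function $t\mapsto\xi(t)\in\mathcal H_v$. There are elements $a(t)\in M_U$, with $b(t):=-\Im a(t)\ge0$, such that*
$$\xi(t)-\xi(s)=n^{-1/2}(t-s)\,\xi(t)a(s),\tag{2.8}$$
$$\sigma\langle\xi(t),\xi(t)y\rangle=\tau(b(t)y),\qquad y\in M_U.\tag{2.9}$$
*Moreover, $\int a(t)\,dm_v(t)=P_v\psi$.*

*Proof.* Left multiplication by $x_u$ adds, changes or deletes a first letter at $u$. For $u\ne v$, this does not affect whether $v\in D(g)$, so $\mathcal H_v$ is invariant under $x_u$.

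A word lies in $\mathcal H_v\ominus L^2(M_U)$ exactly when it has a letter at a vertex free from $v$ that comes after all its letters at $v$. Left multiplication by $x_v$ preserves this property. On $L^2(M_U)$, left and right multiplication by $x_v$ agree.

Since left and right multiplications commute, left multiplication by $S$ acts on the fibre over $t$ as
$$Z_t=Z+n^{-1/2}tP_v .$$
Here $Z$ is a bounded selfadjoint operator on $\mathcal H_v$ that commutes with right multiplication by $M_U$. Hence $\psi(t)=(z-Z_t)^{-1}\Omega$, and $(z-Z_t)^{-1}y=\psi(t)y$ for $y\in M_U$.

The compression of $(z-Z_t)^{-1}$ to $L^2(M_U)$ commutes with right multiplication. It is therefore left multiplication by an element $a(t)=P_v\psi(t)$ of $M_U$. Now (2.8) is the resolvent identity for $Z_t$ and $Z_s$. Formula (2.9) follows from $-\Im(z-Z_t)^{-1}=\eta(\bar z-Z_t)^{-1}(z-Z_t)^{-1}$. ∎

## 3. Convergence of densities

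From now on $\Gamma=\Gamma_n$, and $n\to\infty$ through an infinite set of integers. The laws $m_v$ may depend on both $v$ and $n$. We usually omit the index $n$. Up to and including Theorem 3.5, we make two assumptions.

**(A)** $q_n\to q\in[0,1)$ and $\omega\delta\to0$. The second condition means that $\omega^2(\|A-q_nJ\|+L\sqrt n)=o(n)$.

**(B)** For each $k$ there is $\kappa_k>0$ such that, for all large $n$ and every set of at most $k$ vertices, at least $\kappa_kn$ vertices are free from all members of the set.

Both hold almost surely for the Erdős–Rényi graphs $G(n,q_n)$ with $q_n\to q<1$, provided that $L=o(\sqrt n/\log^2n)$. Indeed, $\omega=O(\log n)$ by the first moment method, and $\lambda=O(\sqrt n)$ by [19, Section 4.4]. Chernoff's inequality and a union bound give (B). Both also hold, with $q_n=0$, when $L$ and $\omega$ are bounded and the maximal degree is $o(n)$.

It is convenient to choose $v,t,s$ at random. Let $v$ be uniform on $V$ and, given $v$, let $(t,s)$ have the law $\frac12(t-s)^2dm_v(t)\,dm_v(s)$. We write $\mathbb E$ for the expectation. The vector $\xi(t)-\xi$ is the orthogonal sum of $(Q_v\xi)(t)$ and $-Q_v\xi$, and $\frac12(t-s)^2\le2L^2$. So (2.2) gives
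$$\mathbb E\|\xi(t)-\xi\|^2=\mathbb E\|\xi(s)-\xi\|^2\le\frac{3L^2\omega}{n}\to0 .\tag{3.1}$$

We begin with the upper bound that controls the edges.

**Lemma 3.1.** *Uniformly in $E\in\mathbb R$ and $0<\eta\le1/n$,*
$$\sigma\le\tfrac12\sqrt{(R_q^2-E^2)_+}+o(1).$$

*Proof.* By (2.8),
$$\mathbb E\langle\xi(t),\xi(t)a(s)\rangle=\frac1{2\sqrt n}\sum_v\iint(t-s)\langle\xi(t),\xi(t)-\xi(s)\rangle\,dm_v(t)\,dm_v(s).$$
We have $\int\xi(t)\,dm_v=(1-Q_v)\xi$ and $\int t\,\xi(t)\,dm_v=r_v^*\xi$. Hence the imaginary part of the right side is $\Im\langle\xi,r^*\xi\rangle$. By (2.9), that of the left side is $-\sigma^{-1}\mathbb E\,\tau(b(t)b(s))$.

By (2.8), $\xi(s)=\xi(t)y$ for some $y\in M_U$. Then (2.9) gives $b(s)=y^*b(t)y$, and so
$$\tau(b(t)b(s))=\|b(t)^{1/2}yb(t)^{1/2}\|_2^2\ge|\tau(b(t)y)|^2=\sigma^2|\langle\xi(t),\xi(s)\rangle|^2 .$$
Together with (3.1), this shows that $(1-o(1))\sigma\le|\Im\langle\xi,r\xi\rangle|$.

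We may assume that $\sigma\ge n^{-1/2}$. Then (2.7) gives $2\Re\langle\xi,r\xi\rangle=E+o(1)$, while $|\langle\xi,r\xi\rangle|\le R_q/2+o(1)$ by Lemma 2.1. The bound follows. ∎

In the next three lemmas, $z=E_n+i\eta_n$ is a sequence such that
$$0<\eta_n\le1/n,\qquad E_n\to E\in(-R_q,R_q),\qquad\liminf\sigma>0 ,\tag{3.2}$$
and $c_\pm$ are the numbers attached to $E$ in Section 2.2. The first step is a commutator argument familiar from the theory of hyponormal operators [16].

**Lemma 3.2.** *We can write $\xi=\xi_++\xi_-$, where*
$$\|\xi_\pm\|=O(1),\qquad\xi_\pm=c_\pm r\xi_\pm+o(1),\qquad\sum_v\|Q_v\xi_\pm\|^2=O(1).$$
*Moreover, the vectors $\zeta_v=\sum_\pm c_\pm(1-c_\pm r_{N(v)})^{-1}\xi_\pm$ satisfy*
$$\mathbb E\|\xi(t)a(s)-\zeta_v\|^2\to0 .\tag{3.3}$$

*Proof.* Since $\delta\ge n^{-1/2}$, (2.7) gives $(r+r^*-E_n)\xi=O(\delta)$. By Lemma 2.1, the operator
$$\Delta=1+\delta-(1-q_n)rr^*$$
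is positive and differs from $[r^*,r]=[r+r^*-E_n,r]$ by at most $2\delta$ in norm. Hence $\langle\xi,\Delta\xi\rangle=O(\delta)$, and therefore $\Delta\xi=O(\sqrt\delta)$. Applying $(1-q_n)r$ to $(r+r^*-E_n)\xi$, we get
$$\big(1-(1-q_n)E_nr+(1-q_n)r^2\big)\xi=O(\sqrt\delta).$$

The operator on the left factors as $(1-c_+'r)(1-c_-'r)$, where $|c_\pm'|^2=1-q_n$ and $c'_\pm\to c_\pm$. Put
$$\xi_\pm=\frac{c'_\pm(1-c'_\mp r)\xi}{c'_\pm-c'_\mp},\qquad\varepsilon_\pm=(1-c_\pm'r)\xi_\pm .$$
Then $\xi_++\xi_-=\xi$, $\|\xi_\pm\|=O(1)$ and $\varepsilon_\pm=O(\sqrt\delta)$.

By (2.4), $Q_vr=n^{-1/2}r_v+r_{N(v)}Q_v$. Lemma 2.1 and (B) give $\|c_\pm'r_{N(v)}\|^2\le1-\kappa_1+\delta$ for all $v$. Consequently,
$$Q_v\xi_\pm=(1-c_\pm'r_{N(v)})^{-1}\big(c'_\pm n^{-1/2}r_v\xi_\pm+Q_v\varepsilon_\pm\big),$$
and the inverses are uniformly bounded. Since $\sum_v\|Q_v\varepsilon_\pm\|^2=O(\omega\delta)\to0$, we obtain $\sum_v\|Q_v\xi_\pm\|^2=O(1)$. Both $r_v$ and $Q_v$ commute with $r_{N(v)}$, so we also obtain
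$$\mathbb E\|\sqrt n\,Q_v\xi-r_v\zeta_v\|^2\to0,\qquad\mathbb E\|Q_v\zeta_v\|^2\to0 .$$

Finally, $r_v\zeta_v$ is the function $t\mapsto t(1-Q_v)\zeta_v$. Apply the identity $\frac12\iint\|F(t)-F(s)\|^2dm_v\,dm_v=\|Q_vF\|^2$ to $F=\sqrt n\,\xi-r_v\zeta_v$. With (2.8), this gives
$$\mathbb E\|\xi(t)a(s)-(1-Q_v)\zeta_v\|^2=\mathbb E\|\sqrt n\,Q_v\xi-r_v\zeta_v\|^2 ,$$
and (3.3) follows. ∎

We would like to cancel $\xi$ from the relation (3.3). The next lemma makes this possible. Its proof tests the relation on words that end in a long chain of successively free letters.

**Lemma 3.3.** *Let $v=v_n$ be vertices such that $U=N(v)$ satisfies $|U|/n\to q$. Let $y,y'\in M_U$ be contractions with $\|\xi y-\zeta_vy'\|\to0$. For each sign such that $\liminf\|\xi_\pm\|>0$, we have*
$$\|y-\varphi_{c_\pm}(S_U)y'\|_2\to0 .$$

*Proof.* Write $L^2(M)=\mathcal K_U\otimes L^2(M_U)$ and $W=V\setminus U$. The operator $r_U$ acts on the second factor. In this proof, $P_w$ and the projection $P_\Omega$ onto $\mathbb C\Omega$ also act on the second factor.

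*Step 1: a recursion.* Let $\mathcal K_1\subset\mathcal K_U$ be spanned by the words $g$ for which $D(g)$ is a single vertex of $W$. For $w\in W$, define $T_wg=gx_w$ if $g$ is such a word and $w$ is free from the vertex in $D(g)$. Put $T_wg=0$ for all other words of $\mathcal K_U$. The $T_w$ are partial isometries with orthogonal ranges in $\mathcal K_1$, and we let them act on the first factor.

Put $T=n^{-1/2}\sum_{w\in W}T_w$. Then $\|T\|\le1$. Every vertex free from $v$ lies in $W$, so (B) shows that $T^*T\ge\kappa_2$ on $\mathcal K_1$.

By (2.3), $r^*T_w=T_wr_U^*+n^{-1/2}P_wT_w^*T_w$. Taking adjoints and summing, we get
$$T^*r=r_UT^*+\frac1n\sum_{w\in W}P_wT_w^*T_w .\tag{3.4}$$
Also $T_w^*T_wT_{w'}=B_{ww'}T_{w'}$, where $B=J-I-A$ satisfies $\|B-(1-q_n)J\|\le\lambda+1$. The row $(P_w)_w$ has norm at most $\sqrt n$, and the column $(T^*_{w'})_{w'}$ has norm at most $1$. Multiplying (3.4) by $T^*$ on the left therefore gives, in operator norm,
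$$T^{*2}r=r_UT^{*2}+(1-q)^2\,\Pi T^*+o(1),\qquad\text{where }\Pi=\frac1{|W|}\sum_{w\in W}P_w .$$

Let $(\phi,c)$ be one of the pairs $(\xi_\pm,c_\pm)$. Since $\phi=cr\phi+o(1)$,
$$T^{*2}\phi=c(1-q)^2(1-cr_U)^{-1}\Pi\,T^*\phi+o(1).$$
The operator $T^*$ commutes with $r_U$ and $\Pi$, so we may iterate. For each fixed $k$,
$$T^{*(k+1)}\phi=c^k(1-q)^{2k}\big[(1-cr_U)^{-1}\Pi\big]^kT^*\phi+o(1).\tag{3.5}$$

*Step 2: solving the recursion.* For $u\in U$ we have $P_wr_u=A_{uw}r_uP_w$. Hence
$$\|\Pi r_U-q_nr_U\Pi\|=\frac1{\sqrt n\,|W|}\Big\|\sum_{u\in U,\,w\in W}(A_{uw}-q_n)r_uP_w\Big\|\le\frac{\lambda\sqrt\omega}{\sqrt{n|W|}}\to0 .$$
It follows that
$$\big[(1-cr_U)^{-1}\Pi\big]^k=\prod_{j=0}^{k-1}(1-cq^jr_U)^{-1}\,\Pi^k+o(1).$$

The operator $\Pi$ is diagonal in the basis of words, and it fixes $\Omega$. On a word containing a letter at $u$, its eigenvalue is at most $1-\kappa_2$, by (B) applied to $\{u,v\}$. Thus $\|\Pi^k-P_\Omega\|\le(1-\kappa_2)^k$.

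Define $\Xi\in\mathcal K_U$ by $P_\Omega T^*\phi=\Xi\otimes\Omega$. By (3.5),
$$\lim_{k\to\infty}\limsup_{n\to\infty}\Big\|\frac{T^{*(k+1)}\phi}{c^k(1-q)^{2k}}-\Xi\otimes\prod_{j\ge0}(1-cq^jr_U)^{-1}\Omega\Big\|=0 .\tag{3.6}$$

*Step 3: $\Xi$ is not small.* Suppose that $\liminf\|\phi\|>0$. Since $P_\Omega r_U=0$ and $P_\Omega P_w=P_\Omega$, (3.4) gives $P_\Omega T^*\phi=cT^*TP_\Omega\phi+o(1)$. Let $P_1$ be the projection onto $\mathcal K_1\otimes\Omega$. Then
$$\|\Xi\|\ge|c|\kappa_2\|P_1\phi\|-o(1)=|c|^2\kappa_2\|P_1r\phi\|-o(1).$$
For any word $g$, the vector $P_1rg$ equals $n^{-1/2}\sum_wgx_w$, where the sum is over the $w\in W$ that are free from all of $D(g)$. Distinct pairs $(g,w)$ give distinct words. By (B) and Markov's inequality, for every fixed $k$ and all large $n$,
$$\|P_1r\phi\|^2\ge\kappa_{k+1}\Big(\|\phi\|^2-\frac1k\sum_u\|Q_u\phi\|^2\Big).$$
The last sum is bounded by Lemma 3.2. Choosing $k$ large, we get $\liminf\|\Xi\|>0$.

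*Step 4: conclusion.* Let $\Xi_\pm$ correspond to $\xi_\pm$, and put
$$Y_\pm=\Xi_\pm\otimes\big(\alpha_{c_\pm}(S_U)y-\beta_{c_\pm}(S_U)y'\big).$$
Apply $T^{*(k+1)}$ to $\xi y-\zeta_vy'$. This operator commutes with $r_U$ and with right multiplication by $M_U$. So (3.6) and (2.6) give
$$\lim_{k\to\infty}\limsup_{n\to\infty}\|e^{ik\vartheta}Y_++e^{-ik\vartheta}Y_-\|=0 .$$
Since $\sin\vartheta\ne0$, comparing $k$ with $k+1$ shows that $Y_+\to0$ and $Y_-\to0$. The lemma now follows from Step 3 and the boundedness of $1/\alpha_{c_\pm}$. ∎

**Lemma 3.4.** *Under (3.2), we have $\sigma\to\Lambda(E)$.*

*Proof.* It suffices to find, within any subsequence, a further subsequence along which this holds. We may therefore assume that $\|\xi_\pm\|\ge1/2$ for a fixed sign.

The degrees satisfy
$$\mathbb E\big(|N(v)|/n-q_n\big)^2=n^{-3}\|(A-q_nJ)\mathbf 1\|^2\le\lambda^2/n^2\to0 .$$
By this, (3.1) and (3.3), we can choose $v,t,s$ for each $n$ so that, with $U=N(v)$ and $a=a(s)$,
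$$|U|/n\to q,\qquad\xi(t)=\xi+o(1),\qquad\xi(s)=\xi+o(1),\qquad\xi(t)a=\zeta_v+o(1).$$
The elements $y'=(1+a^*a)^{-1/2}$ and $y=ay'$ are contractions, and
$$\xi y-\zeta_vy'=(\xi-\xi(t))y+(\xi(t)a-\zeta_v)y'\to0 .$$
Put $\varphi=\varphi_{c_\pm}(S_U)$, so that $\|\varphi\|\le C$ for a constant $C$. By Lemma 3.3, $\|(a-\varphi)y'\|_2\to0$.

Fix $K>2C$. Let $e$ and $e'$ be the spectral projections of $a^*a$ and $aa^*$ for $[0,K^2]$. Then
$$\|\varphi y'(1-e)\|_2\le\tfrac12\|ay'(1-e)\|_2,\qquad\|ay'(1-e)\|_2^2\ge\frac{K^2}{1+K^2}\,\tau(1-e).$$
Hence $\tau(1-e)\to0$. Also $\|(a-\varphi)e\|_2\le\sqrt{1+K^2}\,\|(a-\varphi)y'\|_2\to0$. Since $e'a=ae$, (2.9) gives
$$\sigma\|\xi(s)e'\|^2=-\Im\tau(ae)\to-\Im\int\varphi_{c_\pm}\,d\gamma_q^q .$$
The limit is nonnegative, so it equals $\Lambda(E)$.

On the other hand, $\|\xi(t)(1-e')\|\le\|\xi(t)a\|/K=O(1/K)$, uniformly in $n$. Therefore $\|\xi(s)e'\|^2=1-O(K^{-2})+o(1)$. Since $\sigma$ is bounded by Lemma 3.1, letting $K\to\infty$ completes the proof. ∎

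We can now prove the main theorem.

**Theorem 3.5.** *Assume* (A) *and* (B). *Then:*

(i) *the measure $\mu_n$ is absolutely continuous for all large $n$;*

(ii) *its density $f_n$ satisfies $\|f_n-f_q\|_{L^\infty(\mathbb R)}\to0$;*

(iii) *for each $\varepsilon>0$ and all large $n$,*
$$[-R_q+\varepsilon,R_q-\varepsilon]\subset\operatorname{supp}\mu_n\subset[-R_q-\varepsilon,R_q+\varepsilon].$$

*Proof.* By Lemma 3.1, the Poisson integral $\sigma/\pi$ of $\mu_n$ is bounded on the strip $0<\eta\le1/n$ when $n$ is large. This proves (i). Moreover, $\pi f_n(E)=\lim_{\eta\to0}\sigma(E+i\eta)$ for almost every $E$.

Let $I\subset(-R_q,R_q)$ be a compact interval of positive length, and put $\Sigma_n=I+i(0,1/n]$. Lemma 3.4, applied along subsequences, shows that
$$\varepsilon_n:=\sup_{z\in\Sigma_n}\min\{\sigma(z),\,|\sigma(z)-\Lambda(\Re z)|\}\to0 .$$
In particular, $\pi f_n\le\Lambda+\varepsilon_n$ almost everywhere on $I$. Since $\mu_n\to\gamma_q$ weakly, it follows that $\Lambda\ge\pi f_q>0$ on $I$.

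The set $\Sigma_n$ is connected and $\sigma$ is continuous on it. Once $2\varepsilon_n<\min_I\Lambda$, either $\sigma\le\varepsilon_n$ on all of $\Sigma_n$, or $|\sigma-\Lambda|\le\varepsilon_n$ on all of $\Sigma_n$. The first alternative gives $\mu_n(I)\le\varepsilon_n|I|/\pi$, which is impossible for large $n$. Hence $\pi f_n\to\Lambda$ in $L^\infty(I)$, and weak convergence identifies $\Lambda$ with $\pi f_q$.

Now take $I=[-R_q+\varepsilon,R_q-\varepsilon]$. Outside $I$, Lemma 3.1 gives $f_n\le\sqrt{R_q\varepsilon}+o(1)$, and $f_q$ is uniformly small there when $\varepsilon$ is small. This proves (ii).

The first inclusion in (iii) follows from (ii), and the second from $\|S\|\le R_q+o(1)$. ∎

**Remark.** The generators $s_v$ of the right-angled Coxeter group of $\Gamma$ are $\Gamma$-independent Bernoulli variables. The elements $(g_v+g_v^{-1})/\sqrt2$, formed from the generators of the right-angled Artin group, are $\Gamma$-independent arcsine variables. Theorem 3.5 therefore applies to the normalized adjacency operators of both Cayley graphs when $\Gamma=G(n,q)$. For Bernoulli variables it fails at $q=1$.

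Some restriction on cliques is needed for (iii). Planting a clique of size $K\sqrt n$ in $G(n,q)$ preserves (B) and the bound $\lambda=O(\sqrt n)$. For Bernoulli variables, however, it forces $\|S\|\ge K$.

For semicircular summands, convergence of the norm can take the place of the condition on cliques.

**Theorem 3.6.** *Let every $x_v$ be a standard semicircular variable, and let $0<q<1$. Suppose that $\|A-qJ\|=o(n)$ and $\limsup\|S\|\le R_q$. Suppose also that, for each $k$, there is $\kappa_k>0$ such that any $k$ vertices have at least $\kappa_kn$ common neighbours when $n$ is large. Then the conclusions of Theorem 3.5 hold.*

*Proof.* The letters are now the Chebyshev polynomials $U_j(x_v)$, and the *degree* of a word is the sum of the indices of its letters. Let $\hat r_v$ act on $L^2(m_v;\mathcal H_v)$ by $U_j\mapsto U_{j+1}$. Put
$$\hat r=n^{-1/2}\sum_v\hat r_v,\qquad\Pi=\frac1n\sum_vP_v .$$
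Right multiplication by $S$ is $\hat r+\hat r^*$, and
$$\hat r_u^*\hat r_v=\mathbf 1_{u=v}+A_{uv}\hat r_v\hat r_u^*,\qquad P_u\hat r_v=A_{uv}\hat r_vP_u .$$
On words of degree at most $k$, we have $\sum_vQ_v\le k$. So the computations in Lemma 2.1 and in Step 2 of Lemma 3.3 apply in bounded degree without any condition on $\omega$. They show that the vectors $e_j=\hat r^j\Omega/\sqrt{[1]\cdots[j]}$ satisfy
$$\|e_j\|\to1,\qquad e_j=\frac{H_j^1(S)}{\sqrt{[1]\cdots[j]}}+o(1),\qquad\Pi e_j=q^je_j+o(1),\tag{3.7}$$
with errors of degree at most $j$. In particular, $\mu_n\to\gamma_q$ weakly.

For the semicircle law,
$$(\hat r_v^*F)(t)=\int\frac{F(t)-F(s)}{t-s}\,dm_v(s).$$
Hence Lemma 2.2 gives $\hat r_v^*\psi=n^{-1/2}\psi a_v$, where $a_v=P_v\psi$. Put $X=\eta\langle\psi,\hat r^*\psi\rangle$. Then
$$zG-1=\frac1n\sum_v\tau(a_v^2),\qquad\Im X=-\frac1n\sum_v\|\Im a_v\|_2^2,\qquad2\Re X=\sigma E-\eta\Re G .$$
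The grading by degree makes $e^{i\theta}\hat r+e^{-i\theta}\hat r^*$ unitarily equivalent to $\hat r+\hat r^*$ for every real $\theta$. Thus $2|X|\le\sigma\|S\|$. Since $\|a_v\|_2^2=\Re\tau(a_v^2)+2\|\Im a_v\|_2^2$, we obtain
$$|G|^2\le\langle\psi,\Pi\psi\rangle\le\Re(zG)-1+\sqrt{\sigma^2\|S\|^2-(\sigma E-\eta\Re G)^2}.\tag{3.8}$$
In particular, $|G|\le|z|+\|S\|$, which proves (i).

Let $z=z_n\to E\in[-R_q,R_q]$. By (3.8), $\langle\psi,\Pi\psi\rangle$ is bounded. Since $\Pi\ge\kappa_k$ on words of degree at most $k$, the part of $\psi$ of degree at most $k$ is bounded as well. Pass to a subsequence along which $\langle e_j,\psi\rangle\to d_j$ for all $j$. By (3.7) and $(z-S)\psi=1$,
$$\sqrt{[j+1]}\,d_{j+1}+\sqrt{[j]}\,d_{j-1}=Ed_j-\mathbf 1_{j=0}.$$
The $e_j$ are orthogonal for the form $\langle\cdot,\Pi\,\cdot\rangle$. Bessel's inequality, (3.7) and (3.8) therefore give
$$\sum_{j\ge0}q^j|d_j|^2-E\,\Re d_0+1+\sqrt{R_q^2-E^2}\;\Im d_0\le0 .\tag{3.9}$$

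We claim that this determines $d_0$. The following is a Turán determinant computation, as in [13]. Put
$$m=\tfrac12\big(E-i\sqrt{R_q^2-E^2}\big),\qquad Y_k=\sqrt{[k+1]}\,d_{k+1}-md_k .$$
The recurrence gives $Y_0=\bar md_0-1$, and $Y_k=\bar md_k-\sqrt{[k]}\,d_{k-1}$ for $k\ge1$. Hence
$$|Y_k|^2-|Y_{k-1}|^2=\frac{q^k}{1-q}\big(|d_k|^2-|d_{k-1}|^2\big).$$
Summing, we get
$$|Y_k|^2=\sum_{j\le k}q^j|d_j|^2+\frac{q^{k+1}}{1-q}|d_k|^2-E\,\Re d_0+1+\sqrt{R_q^2-E^2}\;\Im d_0 .$$
So (3.9) forces $Y_k\to0$. For the difference of two solutions of the recurrence, the same computation holds without the last three terms, and it gives $|Y_k|\ge|d_0|$. Thus only one value of $d_0$ is possible.

It follows that $G(z_n)$ has the same limit along all sequences $z_n\to E$. Taking $z_n=E+i\eta_n$ with $\eta_n\to0$ slowly, we see from weak convergence that $\sigma(z_n)\to\pi f_q(E)$. If $|E|>R_q$, then $\sigma(z_n)\to0$ by the norm hypothesis. Compactness now gives (ii), and (iii) follows as before. ∎

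**Remark.** Theorem 3.6 applies to the Kneser graphs $K(\ell,k)$ when $k^2/\ell\to\alpha\in(0,\infty)$, with $q=e^{-\alpha}$. Here $n=\binom\ell k$ and $\omega\le\ell/k$, and the eigenvalues of $A$ are $(-1)^i\binom{\ell-k-i}{k-i}$ [12]. Let $q_nn$ be the degree, so that $q_n\to q$. Then $\|A-q_nJ\|=O(nk/\ell)$, while the largest eigenvalue of $A-q_nJ$ is $O(nk^2/\ell^2)$. Therefore
$$\hat r^*\hat r\le1+q_n\hat r\hat r^*+O(k/\ell),$$
which recovers the bound $\|S\|\le R_q+o(1)$ known from [1]. Any $j$ vertices have at least $\binom{\ell-jk}{k}=(q^j+o(1))n$ common neighbours.

By [1], $\mu_n$ is the limiting spectral law of the dense Kikuchi matrices with these parameters. So the weak convergence of these laws to $\gamma_q$, proved there, improves to uniform convergence of their densities.

## 4. Entropic central limit theorem

Barron [2] proved that the entropy of classical normalized sums converges to the Gaussian entropy as soon as it is finite for one of the sums. For free sums, the free entropy converges with no such proviso [22]. The same is true in the present setting.

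For a law $\mu$ with a bounded, compactly supported density $f$, the classical entropy is $h(\mu)=-\int f\log f\,dx$. The free entropy and the free Fisher information [20] are
$$\chi(\mu)=\iint\log|x-y|\,d\mu(x)\,d\mu(y)+\frac34+\frac12\log2\pi,\qquad\Phi(\mu)=\frac{4\pi^2}3\int f^3\,dx .$$

**Theorem 4.1.** *Under the hypotheses of Theorem 3.5 or of Theorem 3.6, we have $f_n\to f_q$ in $L^p(\mathbb R)$ for every $p>0$. In particular, $\mu_n\to\gamma_q$ in total variation. Moreover,*
$$h(\mu_n)\to h(\gamma_q),\qquad\chi(\mu_n)\to\chi(\gamma_q),\qquad\Phi(\mu_n)\to\Phi(\gamma_q).$$

*Proof.* For large $n$, the densities are supported in one compact interval, and they converge in $L^\infty$. This gives the convergence in $L^p$ and that of $\Phi$. The function $u\log u$ is uniformly continuous on bounded subsets of $[0,\infty)$, which gives the convergence of $h$. The kernel $\log|x-y|$ is locally integrable, which gives the convergence of $\chi$. ∎

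We close by noting the limits of these results. The summands are assumed to be bounded, and the convergence of densities is in $L^\infty$; we do not prove that $f_n$ is analytic, as it is in the free case. Our proofs also use the fact that the limiting edge density is constant. They do not decide whether the local limit theorem holds for the nonconstant graphons of [9].
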